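# A short proof of a tight cubic bound on the absorption time of the Moran process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg, Lapinskas and Richerby proved that the Moran process with fitness $r\ne1$ on a connected $n$-vertex graph is absorbed within $n^3e^{O((\log\log n)^3)}$ steps in expectation. We give a short, self-contained proof of the stronger bound $O(n^2\Delta)$, where $\Delta$ is the maximum degree. The worst case is therefore $\Theta(n^3)$. The same method also reproves and sharpens their phase transition for the fixation probability.

## 1. Introduction

Let $G=(V,E)$ be a connected simple undirected graph with $n\ge2$ vertices, degrees $d_v$ and maximum degree $\Delta$. In the Moran process on $G$ [6], each vertex is either a mutant, of fitness $r>0$, or a non-mutant, of fitness $1$. At each step, a vertex chosen with probability proportional to its fitness copies its type to a uniformly random neighbour. The process is *absorbed* when all vertices are mutants (*fixation*) or none are (*extinction*).

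**Previous results.** For fixed $r\neq 1$, Díaz, Goldberg, Mertzios, Richerby, Serna and Spirakis [2] bounded the expected absorption time by $O(n^4)$. Díaz, Goldberg, Richerby and Serna [3] obtained $O(n^2\Delta)$ for regular graphs. The main theorem of Goldberg, Lapinskas and Richerby [5] is the bound
$$n^3e^{O((\log\log n)^3)}=o(n^{3+\varepsilon})$$
for all graphs. They also showed that double stars need $\Omega(n^3)$ steps when $r>1$. To my knowledge, their upper bound has not been improved or given another proof; see [1] for a recent account.

**New results.**

**Theorem 1.** *For every positive $r\ne1$ there is a constant $C_r$ such that, for every $G$ and every initial set of mutants, the expected number of steps to absorption is at most $C_r\,n^2\Delta\le C_r\,n^3$.*

This implies the main theorem of [5] and matches the double-star lower bound. As a by-product, we improve the other main result of [5], which is the following statement with $(\log n)^{1/3}$ in place of $\sqrt{\log n}$.

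**Theorem 2.** *For every positive $r\ne1$ there is $a>0$ such that the following holds for all sufficiently large $G$. The fixation probability of a single uniformly placed mutant is at least $e^{a\sqrt{\log n}}/n$ if $r>1$, and at most $\exp(-e^{a\sqrt{\log n}})$ if $r<1$.*

**Outline and credit.** The potential function of [2] grows quickly except at certain mutant sets, called barriers. We bound the time spent at each barrier, and then the number of barriers visited. To pass from one barrier to another, the process must completely gain or completely lose some minimal barrier. Minimal barriers are few (Section 3) and are rarely lost (Section 4).

From [5] I take the notions of barrier and minimal barrier, the idea of reweighting the potential, and the case distinction in Lemma 6, whose first case is essentially their argument. An exponential form of the potential was used by Giakkoupis [4], and continuous time was used in [3]. Three things are new.

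- The weights are found by maximising one quadratic function (Lemma 5). This replaces the iterated construction of a layered partition in [5, Section 4], which is the most technical part of that paper.
- Losses are counted in expectation, by Doob's upcrossing argument. This replaces the high-probability estimates, nested barrier sequence and time-changed chain of [5, Section 6].
- A double count (Lemmas 3 and 4) lets us sum over all scales with no logarithmic loss.

No result from these papers is assumed. The probabilistic tools are Dynkin's formula and the strong Markov property for finite chains.

## 2. Drift estimates

Exchanging the two types replaces $r$ by $1/r$, so **assume $r>1$** from now on. Put
$$\lambda=\sqrt r,\qquad \beta=\lambda-1,$$
so that $r-1\ge2\beta$. Implied constants depend only on $r$, and $\log$ is the natural logarithm.

Run the process in continuous time, with each vertex reproducing at a rate equal to its fitness. Let $M_t$ be the set of mutants and $\tau$ the absorption time. The total rate is at most $rn$, so the expected number of discrete steps is at most $rn\,\mathbb E\tau$. It therefore suffices to prove that $\mathbb E\tau=O(n\Delta)$.

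Write $\bar S=V\setminus S$. The generator is
$$\mathcal LF(S)=\sum_{\substack{x\in S,\ y\in\bar S\\ xy\in E}}\left[\frac r{d_x}\big(F(S\cup\{y\})-F(S)\big)+\frac1{d_y}\big(F(S\setminus\{x\})-F(S)\big)\right].$$
The chain is finite and absorbing, so $\mathbb E\tau<\infty$. With $M_\infty=M_\tau$, Dynkin's formula
$$\mathbb E\big[F(M_{\sigma'})-F(M_\sigma)\big]=\mathbb E\int_\sigma^{\sigma'}\mathcal LF(M_t)\,dt$$
holds for every function $F$ and all stopping times $\sigma\le\sigma'\le\infty$.

Give each edge $xy$ the *conductance* $c_{xy}=1/(d_xd_y)$, and set $c_{xy}=0$ for non-edges. Define
$$c(A,B)=\sum_{x\in A,\,y\in B}c_{xy},\qquad c(A)=c(A,\bar A),\qquad c(x)=c(\{x\}),\qquad \phi(A)=\sum_{v\in A}\frac1{d_v}.$$
Then $\mathcal L\phi(S)=(r-1)c(S)$. Since $0\le\phi\le n$, Dynkin's formula gives
$$\mathbb E\int_0^\infty c(M_t)\,dt\le\frac n{r-1}\le \frac{n}{2\beta}.\tag{1}$$

A *weight* is a function $f$ on $V$ with $0\le f(v)\le d_v$ for all $v$. For a weight $f$, put
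$$\phi_f(S)=\sum_{v\in S}\frac{f(v)}{d_v},\qquad \psi_f(S)=\prod_{v\in S}\Big(1+\frac{\beta f(v)}{d_v}\Big)^{-1},\qquad B_f(S)=\sum_{x\in S,\,y\in\bar S}c_{xy}\big(\lambda f(y)-f(x)\big).$$
Since $1+\beta p\ge\lambda^p$ for $p\in[0,1]$, we have $\psi_f\le\lambda^{-\phi_f}$.

Removing $x$ from $S$ increases $\psi_f$ by $\psi_f(S)\,\beta f(x)/d_x$. Adding $y$ to $S$ decreases it by at least $\psi_f(S)\,\beta f(y)/(\lambda d_y)$. As $r/\lambda=\lambda$, it follows that
$$\mathcal L\psi_f(S)\le-\beta\,\psi_f(S)\,B_f(S).\tag{2}$$

For the constant weight $1$, this reads $\mathcal L\psi_1(S)\le-\beta^2c(S)\psi_1(S)\le 0$. Let $T_S$ be the total time spent in a state $S\ne\emptyset,V$. For the process started at $S$, Dynkin's formula gives $\beta^2c(S)\psi_1(S)\,\mathbb ET_S\le\psi_1(S)$. By the strong Markov property, from any initial state,
$$\mathbb ET_S\le\frac{\mathbb P(S\text{ is visited})}{\beta^2c(S)}.\tag{3}$$

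## 3. There are few minimal barriers

For real $m\ge2$, an *$m$-barrier* is a set $U\ne\emptyset,V$ with $c(U)\le1/(m\Delta)$. Let $\mathcal U_m$ be the family of inclusion-minimal $m$-barriers.

Fix a total order of $V$ by nondecreasing degree. The *leader* of a nonempty set is its last vertex in this order. A vertex is *interior* to $U$ if it and all its neighbours lie in $U$.

**Lemma 3.** *If $x$ is the leader of an $m$-barrier $U$, then $d_x\ge m$, and at least $d_x/2$ neighbours of $x$ are interior to $U$.*

*Proof.* Each edge leaving $U$ has conductance at least $1/(d_x\Delta)$, so at most $d_x/m$ edges leave $U$. At least one does, so $d_x\ge m$.

To each non-interior neighbour $z$ of $x$, assign an edge leaving $U$: the edge $xz$ if $z\notin U$, and an edge from $z$ to $\bar U$ otherwise. These edges are distinct, so there are at most $d_x/m\le d_x/2$ such $z$. ∎

We also need the standard cut inequality
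$$c(A\setminus B)+c(B\setminus A)\le c(A)+c(B).\tag{4}$$
It holds because the right side minus the left side equals $2c(A\cap B,\overline{A\cup B})$.

**Lemma 4.** *The members of each $\mathcal U_m$ are pairwise disjoint, and*
$$\sum_{m=2,4,8,\dots}m\,|\mathcal U_m|\le4n.$$

*Proof.* Suppose distinct $A,B\in\mathcal U_m$ intersect. Then $A\setminus B$ and $B\setminus A$ are nonempty proper subsets of $A$ and $B$ respectively. By (4), one of them is an $m$-barrier, contradicting minimality.

Let $X$ be the set of leaders of $2$-barriers. By Lemma 3, each $x\in X$ is the last neighbour, in our order, of at least $d_x/2$ vertices. Every vertex has just one last neighbour, so $\sum_{x\in X}d_x\le2n$. The members of $\mathcal U_m$ have distinct leaders, all in $X$ and all of degree at least $m$. With $m$ ranging over $2,4,8,\dots$, we obtain
$$\sum_m m\,|\mathcal U_m|\le\sum_{x\in X}\ \sum_{m\le d_x}m\le\sum_{x\in X}2d_x\le4n.\qquad∎$$

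## 4. Barriers are hard to lose

For $\ell>0$, call a weight $f$ *$\ell$-good* if
$$\phi_f(V)\ge\ell,\qquad\text{and}\qquad B_f(S)\ge0\ \text{ whenever }\ \phi_f(S)\le\ell.$$
If $f$ is $\ell$-good and supported in $U$, then for every $S$,
$$\mathcal L\psi_f(S)\le\beta\,\lambda^{-\ell}\,\|f\|_\infty\;c(S\cap U,\bar S).\tag{5}$$
Indeed, if $\phi_f(S)\le\ell$, the left side is nonpositive by (2). Otherwise, use (2) with $\psi_f(S)\le\lambda^{-\ell}$ and $-B_f(S)\le\|f\|_\infty\, c(S\cap U,\bar S)$.

To find good weights, define
$$\mathcal N(f)=\sum_{x\in V}c(x)f(x)^2,\qquad \mathcal E(f)=\sum_{xy\in E}c_{xy}\big(f(x)-f(y)\big)^2,$$
where each edge is counted once, and
$$Q_\ell(f)=\beta\,\mathcal N(f)-\lambda\,\mathcal E(f)-2\beta\ell\,\phi_f(V).$$

**Lemma 5.** *If some weight $g$ supported in $W$ has $Q_\ell(g)>0$, then some weight supported in $W$ is $\ell$-good.*

*Proof.* Let $f$ maximise $Q_\ell$ over the compact set of weights supported in $W$. Then $f\ne0$. If $f(x)>0$, we are free to decrease $f(x)$, so
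$$0\le\frac12\,\frac{\partial Q_\ell}{\partial f(x)}=\sum_{y\in V}c_{xy}\big(\lambda f(y)-f(x)\big)-\frac{\beta\ell}{d_x}.\tag{6}$$
By the symmetry of $c_{xy}$, for every $S$,
$$B_f(S)=\sum_{x\in S}\Big[\sum_{y\in V}c_{xy}\big(\lambda f(y)-f(x)\big)-\beta\sum_{y\in S}c_{xy}f(y)\Big].$$
If $f(x)=0$, the bracket is nonnegative because $\lambda>\beta$. If $f(x)>0$, the bracket is at least $\beta(\ell-\phi_f(S))/d_x$, by (6) and $c_{xy}\le1/(d_xd_y)$. Hence $B_f(S)\ge0$ whenever $\phi_f(S)\le\ell$.

If $\phi_f(V)<\ell$, the same bounds and $f\neq 0$ would give $B_f(V)>0$. But $B_f(V)=0$, so $\phi_f(V)\ge\ell$. ∎

**Lemma 6.** *There is $m_0=m_0(r)\ge2$ such that, for $m\ge m_0$, every $m$-barrier $U$ supports an $\ell$-good weight $f$ for some $\ell$ with*
$$\lambda^{-\ell}\max(1,\|f\|_\infty)\le m^{-2}.$$

*Proof.* Let $K=\lambda/\beta>1$ and $\ell_0=2\log_\lambda m$.

**Case 1: every nonempty $W\subseteq U$ with $\phi(W)\le\ell_0$ has $c(W)>Kc(U)$.**

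Take $f=\mathbf 1_U$ and $\ell=\ell_0$, so that $\lambda^{-\ell}=m^{-2}$. Considering $W=U$ shows that $\phi_f(V)=\phi(U)>\ell$. Now suppose $\phi_f(S)\le\ell$, and put $W=S\cap U$. Then
$$B_f(S)\ge\lambda\,c(W,U\setminus W)-c(W).$$
The right side is zero if $W=\emptyset$. Otherwise it is at least
$$\lambda\big(c(W)-c(U)\big)-c(W)=\beta c(W)-\lambda c(U)>0.$$
So $f$ is $\ell$-good.

**Case 2: some nonempty $W\subseteq U$ has $\phi(W)\le\ell_0$ and $c(W)\le Kc(U)$.**

Taking $m_0\ge 2K$, the set $W$ is an $(m/K)$-barrier. Let $D$ be the degree of its leader. Lemma 3 gives $D\ge m/K$, so we can make $D$ as large as we need by increasing $m_0$. Moreover,
$$\phi(W)\le2\log_\lambda(KD)=O(\log D),\qquad c(W)\le1/D.$$
Take $\ell=D^{1/3}$ and define
$$h(v)=\mathbf 1_W(v)\,\log\!\big(1+d_v/\sqrt D\big),\qquad g=\sqrt D\,h.$$
Then $g$ is a weight, since $\log(1+t)\le t$. Also $h\le\log D$. We show that $Q_\ell(g)>0$.

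*Upper bound on $\mathcal E(h)$.* For an edge $xy$ inside $W$, we have $|h(x)-h(y)|\le|\log(d_x/d_y)|$. Since $\log^2t\le t+1/t$ for all $t>0$, this edge contributes at most $d_x^{-2}+d_y^{-2}$. These contributions sum to at most $\phi(W)$. Adding the edges that leave $W$ gives
$$\mathcal E(h)\le\phi(W)+c(W)\log^2D=O(\log D).$$

*Lower bound on $\mathcal N(h)$.* By Lemma 3, at least $D/2$ vertices $z$ are interior to $W$. Each has $c(z)\ge1/D$, since all its neighbours have degree at most $D$. At most $D^{3/4}\phi(W)\le D/4$ of them have degree at most $D^{3/4}$, and the others have $h(z)\ge\frac14\log D$. Hence
$$\mathcal N(h)\ge\tfrac1{64}\log^2D.$$

Finally, $\ell\,\phi_g(V)\le D^{5/6}\phi(W)\log D=o(D)$. Therefore
$$Q_\ell(g)/D\ \ge\ \tfrac\beta{64}\log^2D-O(\log D)\ >\ 0.$$
Lemma 5 now gives an $\ell$-good weight $f$ supported in $W\subseteq U$. It has $\|f\|_\infty\le D$, and $D\lambda^{-D^{1/3}}\le(KD)^{-2}\le m^{-2}$ for large $D$. ∎

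## 5. Proof of Theorem 1

We may take $m_0$ to be a power of two. Fix $m\ge m_0$.

**Step 1: counting losses.** Call $U\in\mathcal U_m$ *full* when $U\subseteq M_t$, and *empty* when $U\cap M_t=\emptyset$. Let $\sigma_1$ be the first time $U$ is full, $\sigma_1'$ the next time it is empty, $\sigma_2$ the next time it is full, and so on. Times that do not occur are set to $\infty$. Let $Z_U=\#\{i:\sigma_i'<\infty\}$ be the number of times $U$ is lost.

Take $f$ from Lemma 6. When $U$ is full, $\psi_f$ is at its minimum, $\psi_f(V)\le\lambda^{-\ell}\le1/2$. When $U$ is empty, $\psi_f=1$. So Dynkin's formula and (5) give
$$\tfrac12\,\mathbb P(\sigma_i'<\infty)\le\mathbb E\big[\psi_f(M_{\sigma_i'})-\psi_f(M_{\sigma_i})\big]\le\frac\beta{m^2}\,\mathbb E\int_{\sigma_i}^{\sigma_i'}c(M_t\cap U,\overline{M_t})\,dt.$$
Sum over $i$ and over the disjoint sets $U\in\mathcal U_m$, and apply (1):
$$\sum_{U\in\mathcal U_m}\mathbb EZ_U\le\frac{2\beta}{m^2}\,\mathbb E\int_0^\infty c(M_t)\,dt\le\frac n{m^2}.\tag{7}$$

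**Step 2: counting visited barriers.** Let $R_m$ be the number of distinct $2m$-barriers that the process visits. List them in order of first visit, and let $S,S'$ be consecutive in the list.

One of $S\setminus S'$ and $S'\setminus S$ is nonempty. By (4), it is an $m$-barrier, so it contains some $U\in\mathcal U_m$. Between the first visits to $S$ and $S'$, this $U$ passes from full to empty or from empty to full.

A given $U$ makes at most $2Z_U+1$ such passages, so $R_m-1\le\sum_{U\in\mathcal U_m}(2Z_U+1)$. If $R_m\ge1$, then $\mathcal U_m$ is nonempty. So in all cases $R_m\le\sum_{U\in\mathcal U_m}(2Z_U+2)$, and (7) gives
$$\mathbb ER_m\le2|\mathcal U_m|+\frac{2n}{m^2}.\tag{8}$$

**Step 3: summing over scales.** By (1), the expected time spent in states with $c(S)>1/(2m_0\Delta)$ is at most $m_0n\Delta/\beta$. Every other non-absorbing state satisfies
$$\frac1{4m\Delta}<c(S)\le\frac1{2m\Delta}$$
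for some power of two $m\ge m_0$. By (3), the expected time spent in the states belonging to a given $m$ is at most $4m\Delta\,\mathbb ER_m/\beta^2$. By (8) and Lemma 4,
$$\mathbb E\tau\le\frac{m_0n\Delta}\beta+\frac{8\Delta}{\beta^2}\sum_{m=2,4,8,\dots}\Big(m\,|\mathcal U_m|+\frac nm\Big)\le\Big(\frac{m_0}\beta+\frac{40}{\beta^2}\Big)n\Delta.$$
Multiplying by $rn$ proves Theorem 1. ∎

## 6. A by-product: proof of Theorem 2

This section is not needed for Theorem 1. It applies Lemma 5 with a different test function.

Keep $r>1$. Fix $\delta\in(0,1/4]$ so small that $\eta=e^{2\delta}-1$ satisfies $\lambda\eta^2\le\beta/2$. Put $s=\sqrt{\log n}$ and $\ell=e^{\delta s}$. We claim that an $\ell$-good weight exists when $n$ is large.

If $\phi(V)\ge\ell$, the constant weight $1$ is $\ell$-good. So suppose $\phi(V)<\ell$, and set
$$u(v)=(d_v/n)^{1/s},\qquad h=\max(u-e^{-s/2},\,0),\qquad g=\sqrt n\,h.$$
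We have $h\le1$, and $h(v)=0$ when $d_v\le\sqrt n$, so $g$ is a weight.

At least $n/2$ vertices have degree at least $n/(2\ell)$, and for large $n$ these have $h\ge1/2$. Since $c(x)\ge1/n$ for every $x$, we get $\mathcal N(h)\ge1/8$.

The edges $xy$ with $d_y>\ell^2d_x$ have total conductance at most $\phi(V)/\ell^2\le1/\ell$. On every other edge the two degrees are within a factor $\ell^2$, so $|h(x)-h(y)|\le\eta\min(u(x),u(y))$. We also have $u^2\le2h^2+2e^{-s}$ and $\sum_xc(x)\le\phi(V)^2\le e^{s/2}$. Hence
$$\mathcal E(h)\le\frac1\ell+\frac{\eta^2}2\,\mathcal N(u)\le\eta^2\mathcal N(h)+o(1).$$
Since $\ell\,\phi_g(V)\le\ell^2\sqrt n=o(n)$, it follows that $Q_\ell(g)/n\ge\frac\beta2\mathcal N(h)-o(1)>0$. Lemma 5 proves the claim.

Let $f$ be an $\ell$-good weight. From any initial state $S$, Dynkin's formula, (5) and (1) give
$$\mathbb P(\text{extinction})\le\mathbb E\,\psi_f(M_\tau)\le\psi_f(S)+n^2\lambda^{-\ell}.$$

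First take $S=\{v\}$. Then $1-\psi_f(S)\ge\beta f(v)/(\lambda d_v)$. Averaging over $v$, the fixation probability at fitness $r$ is at least
$$\frac{\beta\ell}{\lambda n}-n^2\lambda^{-\ell}.$$

Next take $S=V\setminus\{v\}$. Then $\psi_f(S)\le\lambda^{1-\ell}$. Exchanging the types, a single mutant of fitness $1/r$ at any vertex $v$ fixates with probability at most $(\lambda+n^2)\lambda^{-\ell}$.

Both parts of Theorem 2 follow with $a=\delta/2$. ∎
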